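\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\triple}{{\bm{\tau}}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\nega}{\operatorname{neg}}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[The Range of the Pfaffian Formula]{The Exact Range of the Pfaffian Formula for Degeneracy Loci in Types B, C, and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Fulton proved that the double Schubert polynomials of their vexillary signed permutations are multi-Schur Pfaffians. We extend the formula to a larger class, which contains all the vexillary elements of Billey and Lam, and we prove that it extends no further. In types B and C, a double Schubert polynomial is a scalar multiple of a multi-Schur Pfaffian if and only if its Stanley function is a multiple of one Schur $Q$-function. In type D the same is true, apart from one explicit family of exceptions.
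\end{abstract}

\maketitle

\section*{Introduction}

In type A, three properties single out the same permutations: the Stanley function is a Schur function, the degeneracy locus is defined by a chain of rank conditions, and the double Schubert polynomial is a multi-Schur determinant (\cite{LS}, \cite{F}). These permutations are called vexillary.

In the other classical types the determinants are replaced by Pfaffians. Pragacz \cite{P} found them for Grassmannians of maximal isotropic subspaces, and Kazarian \cite{Ka} for one isotropic subbundle meeting an isotropic flag. Ikeda, Mihalcea, and Naruse \cite{IMN} constructed double versions of the Schubert polynomials of Billey and Haiman \cite{BH}, and found Pfaffians for the longest elements.

Billey and Lam \cite{BL} called a signed permutation vexillary when its Stanley function is one Schur $P$- or $Q$-function. This gives a different class in each of the types B, C, and D. They also asked for a class whose Schubert polynomials are Pfaffians. Anderson and Fulton \cite{AF1} produced such a class. It equals Billey and Lam's class in type B and is strictly smaller in types C and D, and in \cite{AF3} they ask whether the two larger classes have a geometric meaning. Their formula has since been carried to $K$-theory \cite{A}. Wider families of loci have been given raising operator formulas (\cite{AF2}, \cite{T}), which in general are not Pfaffians.

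Here we find all signed permutations, in each of the three types, whose polynomials are multi-Schur Pfaffians, and we write down the Pfaffians. This also answers the question in \cite{AF3}.

\smallskip

We follow the notation and signs of \cite{AF1}. For a series $A=1+A_1+A_2+\cdots$, let $A^*=1-A_1+A_2-\cdots$. The ring $\Gamma$ is generated by the terms of $Q=1+Q_1+\cdots$, subject to $QQ^*=1$. It has a basis of Schur functions $Q_\lambda$, indexed by strict partitions. The double Schubert polynomials $\fC_w(x,y)$ and $\fD_w(x,y)$ lie in $\Gamma[x,y]\otimes\Q$. The \emph{top term} of such an element is its part of highest degree in the $Q$'s. For Schubert polynomials the top terms are the Stanley functions $\fC_w^\circ=\fC_w(0,0)$ and $\fD_w^\circ=\fD_w(0,0)$.

Let $V$ be a bundle of rank $2n$ with a symplectic or orthogonal form. Let $E=E_1\supset E_2\supset\cdots$ and $F=F_1\supset F_2\supset\cdots$ be isotropic flags, with $E_p$ and $F_p$ of rank $n+1-p$. The polynomial of $w$ gives the class of the degeneracy locus $\Omega_w$ under the substitution
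\[
Q=c(V-E-F),\qquad x_i=c_1(E_i/E_{i+1}),\qquad y_i=c_1(F_i/F_{i+1}).
\]
In type B one has $\mathfrak{B}_w=2^{-\nega(w)}\fC_w$, where $\nega(w)$ is the number of barred entries. Every statement about type C therefore covers type B as well.

Given integers $\lambda_1,\dots,\lambda_r$, series $c(1),\dots,c(r)$, and scalars $g_1,\dots,g_r$, set
\begin{align*}
m_{kl}={}&\sum_{j>0}(-1)^j\bigl(c(k)_{\lambda_k+j}\,c(l)_{\lambda_l-j}-c(k)_{\lambda_k-j}\,c(l)_{\lambda_l+j}\bigr)\\
&+c(k)_{\lambda_k}\,g_l-g_k\,c(l)_{\lambda_l}.
\end{align*}
Let $\Pf_\lambda(c\,|\,g)$ be the Pfaffian of $(m_{kl})$. When $r$ is odd, the matrix is first bordered by $m_{0k}=-m_{k0}=c(k)_{\lambda_k}+g_k$. We write $\Pf_\lambda(c(1),\dots,c(r))$ when all $g_k$ are $0$. Our matrix is the skew-symmetric part of the one in \cite{Ka} and \cite{AF1}, where the $g_k$ occur in type D. Those papers require their matrix to be skew-symmetric, so the two definitions agree whenever theirs applies.

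We say that a polynomial is \textbf{Pfaffian} if it equals $\kappa\cdot\Pf_\lambda(c\,|\,g)$, with $\lambda_1>\dots>\lambda_r>0$ and $c(k)=Q\cdot A(k)$. Here $\kappa$, the $g_k$, and the terms of $A(k)=1+A(k)_1+\cdots$ may be arbitrary elements of a field containing $\Z[x,y]$. They need not come from Chern classes.

A \textbf{triple} $\triple$ consists of positive integers $k_1<\dots<k_s$, $p_1\ge\dots\ge p_s$, and $q_1\ge\dots\ge q_s$, such that
\[
(p_i-p_{i+1})+(q_i-q_{i+1})\ge k_{i+1}-k_i .
\]
We put $k_0=0$ and allow $s=0$. For $k_{i-1}<k\le k_i$, set
\begin{equation}\label{e.rows}
\lambda_k=p_i+q_i-1+k_i-k,\qquad A(k)=\prod_{j<p_i}(1+x_j)\prod_{j<q_i}(1+y_j).
\end{equation}

Call a signed permutation $u$ \textbf{$(p,q)$-admissible} if
\[
u(p)<u(p+1)<\cdots,\qquad u^{-1}(q)<u^{-1}(q+1)<\cdots,\qquad u(p)>-q .
\]
When $u$ is $(p_s,q_s)$-admissible, or $s=0$, we define $w(\triple,u)$ as follows. For $i=1,\dots,s$ in turn, take the $k_i-k_{i-1}$ smallest unused integers that are at least $q_i$. Put their bars, in increasing order, in the first vacant positions that are at least $p_i$. At the end, fill the remaining positions with the unused integers, copying the signs and the relative order of the entries of $u$.

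The vexillary elements of \cite{AF1} are those for which $u$ is the identity. Two more kinds of $u$ will occur. For $\alpha,\beta>\gamma\ge0$, the \textbf{rectangle} $u(\alpha,\beta,\gamma)$ is the permutation
\[
1,\dots,\gamma,\quad \beta+1,\dots,\alpha+\beta-\gamma,\quad \gamma+1,\dots,\beta .
\]
It is $(p,q)$-admissible when $p>\alpha$ and $q>\beta$. The \textbf{exceptional} elements are
\[
s_is_j\quad(1\le i\le j-2)\qquad\text{and}\qquad \delta_ms_j\quad(1\le m<j),
\]
where $\delta_m=\bar m\,\cdots\,\bar2\;\bar1$. They are $(p,q)$-admissible when $p,q>j$.

For a rectangle $u$, extend the list \eqref{e.rows} by the $\min(\alpha,\beta)-\gamma$ parts
\[
\alpha+\beta-2\gamma-1,\quad \alpha+\beta-2\gamma-3,\quad\dots,\quad|\alpha-\beta|+1 .
\]
For each of these parts take
\[
A(k)=\frac{\prod_{j\le\alpha}(1+x_j)}{\prod_{j\le\beta}(1-y_j)}\ \text{ if }\alpha\ge\beta,\qquad
A(k)=\frac{\prod_{j\le\beta}(1+y_j)}{\prod_{j\le\alpha}(1-x_j)}\ \text{ if }\alpha<\beta .
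\]
The result is a strict partition $\lambda$, of some length $r$, together with series $c(k)=Q\cdot A(k)$.

\begin{thm}\label{t.formula}
Let $w=w(\triple,u)$, with $u=u(\alpha,\beta,\gamma)$. In type C, $\Omega_w$ is the locus where
\[
\dim(E_{p_i}\cap F_{q_i})\ge k_i\quad(1\le i\le s),\qquad \dim(E_{\alpha+1}\cap F_{\beta+1}^\perp)\ge k_s+\beta-\gamma,
\]
and its class is
\[
\fC_w(x,y)=\Pf_\lambda(c(1),\dots,c(r)).
\]
\end{thm}

The series in this formula are Chern classes. The first $k_s$ of them are the classes $c(V-E_{p_i}-F_{q_i})$. The others are $c(V-E_{\alpha+1}-F_{\beta+1}^\perp)$ or $c(V-E_{\alpha+1}^\perp-F_{\beta+1})$. For example,
\[
\fC_{3\,\bar2\,1}=\Pf_{(3,1)}\Bigl(Q\,(1+x_1)(1+y_1),\;Q\,\frac{1+x_1}{1-y_1}\Bigr).
\]
These loci are among those treated by raising operators in \cite{AF2}; the new assertion is that their classes are Pfaffians. Our main result says that only the exceptional elements remain to be added.

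\begin{thm}\label{t.C}
For a signed permutation $w$, the following are equivalent.
\begin{enumerate}
\item $\fC_w(x,y)$ is Pfaffian.
\item The single Schubert polynomial $\fC_w(x,0)$ is Pfaffian.
\item $\fC_w^\circ=\kappa\,Q_\lambda$ for some number $\kappa$ and some $\lambda$.
\item $w=w(\triple,u)$, where $u$ is the identity, a rectangle, or exceptional.
\end{enumerate}
When they hold, $\kappa=2$ if $u$ is exceptional, and $\kappa=1$ otherwise.
\end{thm}

In type D we allow either parity of $\nega(w)$, as in \cite{AF1}. We keep the indexing of type C, so our $p$'s and $q$'s exceed theirs by one. The \textbf{twists} of $w$ are $w$, $ws_0$, $s_0w$, and $s_0ws_0$, where $s_0=\bar1$. Twisting moves $E$ or $F$ to the other family of maximal isotropic subbundles. In this type a Stanley function with one term does not guarantee a Pfaffian.

\begin{thm}\label{t.D}
{\rm(1)} Let $w$ be as in Theorem~\ref{t.formula}, with $\gamma\ge1$. Lower each of the first $k_s$ parts of $\lambda$ by one. Then set $g_k=A(k)_{\lambda_k}$ for $k\le k_s$, and $g_k=0$ for $k>k_s$. One has
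\[
\fD_w(x,y)=2^{-k_s}\Pf_\lambda(c\,|\,g).
\]

\noindent{\rm(2)} For any $w$, the Stanley function $\fD_w^\circ$ is a multiple of one $Q_\lambda$ if and only if some twist of $w$ is an element $w(\triple,u)$ as in Theorem~\ref{t.C}(4).

\smallskip
\noindent{\rm(3)} Suppose this is so, and $u$ is not a rectangle $u(\alpha,\beta,0)$ with $\alpha,\beta\ge2$. Then $\fD_w(x,y)$ and $\fD_w(x,0)$ are Pfaffian. In all other cases neither is Pfaffian.
\end{thm}

\begin{cor*}
Every vexillary element of Billey and Lam has a Pfaffian double Schubert polynomial. Those of type C, defined by $\fC^\circ_w=Q_\lambda$, are the vexillary elements of \cite{AF1} together with the elements of Theorem~\ref{t.formula}. Those of type D, defined by $\fD^\circ_w=P_\lambda$, are the twists of the vexillary elements of \cite{AF1} that have an even number of bars.
\end{cor*}

In rank $3$, the formulas of \cite{AF1} cover $33$ of the $48$ elements in type C, and $18$ of the $24$ elements in type D. The numbers of Pfaffian elements are $42$ and $22$.

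\smallskip

The formulas come from Kazarian's Gysin computation, as used in \cite{AF1}. In Section 1 we apply it with an arbitrary admissible $u$ in place of the identity. The converse starts, in Section 2, from Kostant's theorem: a subvariety of a Hermitian symmetric space whose class is a multiple of one Schubert class has very special conormal spaces. This is the Schur differential system of Walters and Bryant (see \cite{RT}). In our case the conormal space is described by a graph, and a cubic invariant operator turns the restriction into two local conditions on that graph. Sections 3 and 4 solve these conditions in types C and D. The algebra of Pfaffians is in an appendix. We work over the complex numbers, which suffices for statements about the polynomials.

For skew $Q$-functions, the analogue of condition (3) was studied by Salmasian \cite{Sa} when $\kappa=1$, and by Schure \cite{Sc} in general. The graphs we meet in type D appeared earlier in Murai's work on generic initial ideals \cite{M}. The proofs use neither these classifications nor the pattern avoidance theorems of \cite{BL}.

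\section{Triples Revisited; Adding a Row}

This section and the next treat types C and D together. Two flags are in position $w$ if there is a basis $e_{\pm1},\dots,e_{\pm n}$, with $e_i$ orthogonal to $e_j$ unless $i+j=0$, such that
\begin{equation}\label{e.basis}
E_p=\langle e_i : i\ge p\rangle,\qquad F_q=\langle e_i : -w(i)\ge q\rangle .
\end{equation}
The locus $\Omega_w$ is the closure of the set where this holds.

We use the following facts from \cite{BH}, \cite{IMN}, and \cite{AF1}, which hold for $\fD$ as well as for $\fC$. The polynomial $\fC_w$ is determined by the equivariant classes of $\Omega_w$ in the flag varieties of all large ranks. One has $\fC_{w^{-1}}(x,y)=\fC_w(y,x)$. If $w(p)<w(p+1)<\cdots$, then $\fC_w$ involves no $x_i$ with $i\ge p$. Finally, for $w$ in the Weyl group,
\begin{equation}\label{e.factor}
\fC_w(x,y)=\sum \fS_{w_1^{-1}}(y)\,\fC^\circ_{w_2}\,\fS_{w_3}(x).
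\end{equation}
The sum is over factorizations $w=w_1w_2w_3$ in which the lengths add and $w_1,w_3$ have no bars.

The \emph{points} of $w$ are the pairs $(i,-w(i))$, for nonzero integers $i$. The negative of a point is again a point. A pair is \emph{positive} if both coordinates are positive, and $a<b$ means that $b-a$ is positive.

The \textbf{inversion graph} $G_w$ has the points as vertices, with $a$ adjacent to $b$ when $a+b$ is positive. In type C we allow $a=b$, so that the positive points carry loops. In type D there are no loops. The edges correspond to the positive roots that $w$ makes negative, so there are $\ell(w)$ of them. The positive points are mutually adjacent. The other points induce a bipartite graph, since an edge between two of them joins the second quadrant to the fourth. Exchanging the coordinates identifies $G_w$ with $G_{w^{-1}}$.

A vertex is \emph{dominating} if it is adjacent to every other non-isolated vertex and, in type C, to itself. Let $I_{p,q}u$ be the signed permutation which has $\bar q$ in position $p$, and whose other entries have the signs and relative order of $u$.

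\begin{lemma}\label{l.cap}
Let $w=I_{p,q}u$ and $P=(p,q)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $u$ is $(p,q)$-admissible;
\item[(b)] $a<P$ for every point $a$ of $w$ that is not maximal;
\item[(c)] $P$ is a dominating vertex of $G_w$.
\end{enumerate}
In this case $-P$ is isolated, and $\ell(w)-\ell(u)$ is $p+q-1$ in type C and $p+q-2$ in type D.
\end{lemma}

We then call $P$ a \emph{cap} of $w$, and call the insertion $I_{p,q}$ \emph{admissible}. Note that $G_u$ is $G_w$ with $\pm P$ deleted.

\begin{proof}
The three parts of (a) say that the points to the right of $P$ are mutually incomparable, that the points higher than $P$ are mutually incomparable, and that $P$ is maximal. Together they are (b).

If $b$ is not isolated, then $-b$ is not maximal. So (b) implies (c). Now assume (c), and let $a<b$. If $b=-a$ or $a=-P$, then $a$ has negative coordinates, so $a<P$. Otherwise $-a$ is adjacent to $b$, hence to $P$, and again $a<P$.

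Since $P$ is maximal, $-P$ is isolated. Take $n$ large. Of the $2n$ points with $|i|\le n$, exactly $n+p-1$ lie to the left of $P$, and these include all $n-q$ that are higher than $P$. So $p+q-1$ points are less than $P$. Their negatives are the neighbors of $P$ in type C, and one of these neighbors is $P$ itself.
\end{proof}

Call a triple \emph{full} if $k_i=i$ for all $i$. Any triple can be refined to a full one. For $k_{i-1}<k<k_i$, one gets the pair $(p,q)$ for $k$ by adding $1$ to one coordinate of the pair for $k+1$, staying within $(p_{i-1},q_{i-1})$. As in \cite{AF1}, this changes neither $\lambda$ nor the barred entries placed by the triple.

\begin{lemma}\label{l.chain}
A signed permutation has the form $w(\triple,u)$ if and only if it is obtained from $u$ by a sequence of admissible insertions.
\end{lemma}

\begin{proof}
For a full triple, $w(\triple,u)=I_{p_1,q_1}\cdots I_{p_s,q_s}u$. By Lemma~\ref{l.cap}(b), an element with a cap $(p',q')$ is $(p,q)$-admissible whenever $p\ge p'$, $q\ge q'$, and $(p,q)\ne(p',q')$. So all these insertions are admissible.

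Conversely, suppose an element is $(p,q)$-admissible and has a cap $P'=(p',q')$. We cannot have both $p'\ge p$ and $q'\ge q$. Suppose $p'>p$. The point in column $p'-1$ is then higher than $P'$. The points at least as high as $P'$ are mutually incomparable, so this point is $(p'-1,q'+1)$. It is also a cap, and deleting it has the same effect as deleting $P'$. Repeating the step, we reach $p'=p$, and then $q'<q$. The case $q'>q$ is symmetric. Working from the last insertion back to the first, we turn any admissible sequence into a full triple.
\end{proof}

We next describe the operators that correspond to insertions. Write $Q(t)=\sum Q_kt^k$. Let $T_z$ be the homomorphism that multiplies $Q(t)$ by $(1-t/z)/(1+t/z)$ and fixes all scalars, including the $x$'s and $y$'s. Define operators $\phi_k$ by $\sum_{k\in\Z}\phi_kz^k=Q(z)T_z$. Then $\phi_{k_1}\cdots\phi_{k_r}1$ is the coefficient of $z_1^{k_1}\cdots z_r^{k_r}$ in
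\begin{equation}\label{e.gen}
\prod_iQ(z_i)\prod_{i<j}\frac{1-z_j/z_i}{1+z_j/z_i}.
\end{equation}
In particular, $Q_\lambda=\phi_{\lambda_1}\cdots\phi_{\lambda_r}1$. These are the usual neutral fermions \cite{J}, and they satisfy $\phi_k\phi_l+\phi_l\phi_k=2(-1)^k\delta_{k+l,0}$.

For type D we take an even and an odd copy of the ring, and let each $\phi_k$ exchange them (compare \cite{KL}). Let $\psi$ be the identity from the even copy to the odd one, and minus the identity in the other direction. Then $\psi^2=-1$, and $\psi$ anticommutes with every $\phi_k$. We place $1$ in the even copy, and $\fD_w$ in the copy given by the parity of $\nega(w)$. Set
\[
v(A,k,g)=\sum_{j\ge0}A_j\phi_{k-j}+g\psi .
\]
For $v=v(A,k,g)$ and $v'=v(A',k',g')$, the relations give
\begin{equation}\label{e.anti}
vv'+v'v=2(-1)^{k'}(A\cdot A'^*)_{k+k'}-2gg' .
\end{equation}

\begin{proposition}\label{p.row}
Let $u$ be $(p,q)$-admissible, let $w=I_{p,q}u$, and let $A=\prod_{j<p}(1+x_j)\prod_{j<q}(1+y_j)$. Then
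\[
\fC_w=v(A,\,p+q-1,\,0)\,\fC_u,\qquad \fD_w=\tfrac12\,v(A,\,p+q-2,\,A_{p+q-2})\,\fD_u .
\]
\end{proposition}

\begin{proof}
Put $k=\ell(w)-\ell(u)$. Fix $F_\bullet$, and let $X$ be the variety of flags $E_\bullet$. In type D we require $\dim(E\cap F)\equiv\nega(w)$ modulo $2$. Let $Z$ be the variety of pairs $(D,E_\bullet)$, with $D$ a line in $E_p\cap F_q$, and let $\pi\colon Z\to X$ be the projection. Then $Z$ is a fiber bundle over $\mathbb{P}(F_q)$, and $\dim X-\dim Z=k$.

Set $h=-c_1(D)$. In type C one has
\[
\pi_*h^m=c_{k+m}(V-E_p-F_q)=(QA)_{k+m},
\]
and in type D one has
\[
\pi_*h^m=\tfrac12(QA)_{k+m}+\tfrac12(-1)^{\nega(u)}\delta_{m,0}\,A_k .
\]
These are the first steps of the Gysin formulas in \cite[Lemma 2.3 and \S4]{AF1}; see also \cite[Appendix B]{AF2}.

On $Z$, the bundle $D^\perp/D$ carries the partial flags $E_p/D\subset\dots\subset E_1/D$ and $F_q/D\subset\dots\subset F_1/D$. By the first two conditions of admissibility, these suffice to define a locus $\Omega_u\subset Z$. Now $Z$ is a flag bundle over the variety of all pairs consisting of a line $D\subset F_q$ and such a partial flag $E_\bullet/D$. Hence $\Omega_u$ is irreducible of codimension $\ell(u)$, and its class is given by the polynomial $f$ of $u$. The variables $x_i$ and $y_j$ that occur in $f$ keep their meaning, while $Q$ becomes
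\[
Q\cdot c(D-D^*)=Q\cdot\frac{1-h}{1+h}.
\]
Writing $T_zf=\sum f_mz^{-m}$, we get $[\Omega_u]=\sum f_mh^m$. Since $v(A,k,0)f=\sum(QA)_{k+m}f_m$, the class $\pi_*[\Omega_u]$ is the right side of the asserted formula.

By the third condition of admissibility, $D=E_p\cap F_q$ at a general point of $\Omega_u$. So $\pi$ maps $\Omega_u$ birationally onto its image. The image is irreducible and is preserved by the stabilizer of $F_\bullet$. It is therefore a Schubert variety, of codimension $\ell(u)+k=\ell(w)$. It contains the flag \eqref{e.basis}, as one sees by taking $D=\langle e_p\rangle$. So it is $\Omega_w$.
\end{proof}

Given a triple, take $\lambda_k$ and $A(k)$ from \eqref{e.rows}, with $\lambda_k$ lowered by one in type D. For $k\le k_s$, set
\[
v_k=v\bigl(A(k),\lambda_k,A(k)_{\lambda_k}\bigr).
\]
In type C these are combinations of the $\phi_j$ with $j>0$. In type D they are combinations of these and $\phi_0+\psi$. In either case they anticommute and have square zero.

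\begin{corollary}\label{c.rows}
For every $w=w(\triple,u)$,
\[
\fC_w=v_1\cdots v_{k_s}\,\fC_u,\qquad \fD_w=2^{-k_s}\,v_1\cdots v_{k_s}\,\fD_u .
\]
\end{corollary}

\begin{proof}
For a full triple, iterate the proposition. Refining a general triple multiplies $A(k)$ by $k_i-k$ linear factors, for $k_{i-1}<k\le k_i$. This adds to $v_k$ a combination of $v_{k+1},\dots,v_{k_i}$, and so it leaves the product unchanged.
\end{proof}

\section{Conormal Spaces and Inversion Graphs}

A \emph{gap} of a graph is an unordered pair of vertices that is not an edge. In type C a missing loop is a gap; in type D the two vertices of a gap must differ. A loop contributes $2$ to the degree of its vertex.

A \emph{square} is a sequence $(a,b,c,d)$ in which $ab$ and $cd$ are different edges, and $bc$ and $da$ are different gaps. A \emph{hexagon} is a sequence $(a_1,\dots,a_6)$ in which $a_1a_2$, $a_3a_4$, $a_5a_6$ are different edges, and $a_2a_3$, $a_4a_5$, $a_6a_1$ are different gaps. In type C we also require $a_i\ne a_{i+3}$ for $i=1,2,3$.

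We call a graph \textbf{balanced} if it satisfies the following two conditions.
\begin{enumerate}
\item[(H)] It has no hexagon.
\item[(S)] For each square with four distinct vertices,
\[
|\deg a+\deg c-\deg b-\deg d|\le1 .
\]
For each square $(a,b,c,a)$ in type C, $\deg b=\deg c$.
\end{enumerate}
Deleting a cap preserves these conditions, because the degree of each remaining non-isolated vertex drops by one.

\begin{proposition}\label{p.balanced}
If the Stanley function of $w$ is a multiple of one $Q_\lambda$, then $G_w$ is balanced.
\end{proposition}

Let $w$ move only $\pm1,\dots,\pm n$, and put $\ell=\ell(w)$. All edges of $G_w$ join points $(i,-w(i))$ with $|i|\le n$. For a vector space $L$, let $L^{(2)}$ be $S^2L$ in type C and $\bigwedge^2L$ in type D. Take $L$ of large dimension $N$, with a basis containing one vector $e_a$ for each of these $2n$ points $a$. Set
\[
\omega=\bigwedge_{ab\in G_w}e_ae_b\ \in\ {\textstyle\bigwedge^\ell}L^{(2)} .
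\]

\begin{lemma}\label{l.kostant}
If the Stanley function of $w$ is a multiple of one $Q_\lambda$, then $\omega$ is an eigenvector of every $GL(L)$-equivariant endomorphism of $\bigwedge^\ell L^{(2)}$.
\end{lemma}

\begin{proof}
Let $V=V'\oplus V''$ be an orthogonal sum of spaces of dimensions $2n$ and $2N$, and fix an isotropic flag $E'_\bullet$ in $V'$. Let $Y$ be the Grassmannian of maximal isotropic subspaces $L\subset V''$. In type D we take the component of the appropriate parity. Each $L$ determines the partial flag
\[
E_{n+1}=L,\qquad E_p=L\oplus E'_p\quad(p\le n).
\]
Choose a general flag $F_\bullet$ in $V$, and let $Z\subset Y$ be the inverse image of $\Omega_w$. By Kleiman's transversality theorem, $[Z]$ is the Stanley function of $w$, evaluated at $Q=c(L^*)$. On $Y$ the $Q_\mu$ are positive multiples of the Schubert classes \cite{P}. So $[Z]$ is a nonzero multiple of one Schubert class.

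At a general point $L$ of $Z$, the variety $Y$ meets the Schubert cell of $w$ transversally. Choose a basis as in \eqref{e.basis}, and identify the dual of the Lie algebra with $V^{(2)}$. The conormal space of the cell is the intersection of the nilradicals of the two flags. It is spanned by the products $e_ie_j$ with $i+j>0$ and $w(i)+w(j)<0$, that is, by the edges of $G_w$. Restricting covectors to $Y$ amounts to projecting from $V^{(2)}$ to $V''^{(2)}$.

The vectors $e_i$ with $|i|\le n$ lie in $E_{n+1}^\perp=V'\oplus L$ and in $F_{n+1}^\perp$. The latter space meets $V'$ trivially when $N\ge2n$. So these vectors project to independent vectors of $L$. In a suitable basis of $L$, the determinant of the conormal space of $Z$ in $T_L^*Y=L^{(2)}$ is therefore $\omega$.

We now use Kostant's theorem (\cite{Ko}; see also \cite{RT}). It says that $\bigwedge^\ell T_LY$ is a sum of pairwise non-isomorphic irreducible $GL(L)$-modules $M_\mu$, one for each Schubert variety $Y_\mu$ of dimension $\ell$. Moreover, $M_\mu$ is spanned by the determinants of the tangent spaces at $L$ of the translates of the open cell of $Y_\mu$ that pass through $L$.

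Suppose $\omega$ does not vanish on $M_\mu$. Then some translate of $Y_\mu$ meets $Z$ transversally at $L$. A transverse point persists for nearby translates, so $[Z]\cdot[Y_\mu]>0$. This happens for only one $\mu$. Hence $\omega$ lies in one irreducible summand of a multiplicity-free module, and Schur's lemma applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.balanced}]
Let $\epsilon$ be $1$ in type C and $-1$ in type D. On the exterior algebra of $L^{(2)}$, let $\theta_{ab}$ be multiplication by $e_ae_b$. Let $\partial_{ab}$ be contraction with the linear form $e_ce_d\mapsto\delta_{ad}\delta_{bc}+\epsilon\,\delta_{ac}\delta_{bd}$. Each of these operators is multiplied by $\epsilon$ when its indices are exchanged. Set
\[
H=\sum_{a_1,\dots,a_6}\theta_{a_2a_3}\theta_{a_4a_5}\theta_{a_6a_1}\,\partial_{a_1a_2}\partial_{a_3a_4}\partial_{a_5a_6},
\]
summing over the basis of $L$. Each index occurs once in a $\theta$ and once in a $\partial$, so $H$ is equivariant. By the lemma, the monomial of any graph other than $G_w$ has coefficient $0$ in $H\omega$. A summand of $H$ is unchanged when its sequence of indices is rotated by two steps or reversed. These symmetries form a group of order $6$.

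Suppose there is a hexagon. Consider the graph obtained by removing its three edges and filling its three gaps. The summands of $H$ that produce this graph are the closed walks that use each of the six pairs once, alternating between edges and gaps. Observe that $a_i\ne a_{i+2}$, since no pair is both an edge and a gap.

If also $a_i\ne a_{i+3}$ for all $i$, the six pairs form a cycle, possibly with loops attached at different vertices. The walk is then unique up to the six symmetries. Otherwise we are in type D, and we may assume $a_1=a_4$. The six pairs then form two triangles with one common vertex. Up to symmetry there is one more walk, $(a_1,a_3,a_2,a_1,a_5,a_6)$, and its summand is $-\epsilon=1$ times the first. In both cases the coefficient is not zero. This contradiction proves (H).

Now take a square $(a,b,c,d)$, and consider the graph obtained by replacing $ab,cd$ with $bc,da$. Put
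\[
S(a,b,c,d)=\theta_{bc}\theta_{da}\partial_{ab}\partial_{cd}.
\]
Four squares have these edges and gaps, and
\[
S(a,b,c,d)=S(c,d,a,b)=-S(b,a,d,c)=-S(d,c,b,a).
\]
Let $G'$ be $G_w$ without the edges $ab$ and $cd$. Write $\deg'$ for degrees in $G'$. Let $[bd]$ be $1$ if $bd$ is an edge of $G'$, and $0$ otherwise.

A summand of $H$ that produces our graph removes one edge of $G'$ and then restores it. There are nine ways to choose the factors $\partial$ and $\theta$ that do this. In six of them the two factors are consecutive steps of the walk, and in three they are opposite steps. Each kind forms one orbit under the symmetries.

The consecutive kind is represented by the walks $(a,b,c,d,z,d)$, for each of the four squares. The summand is $-S(a,b,c,d)\,\theta_{dz}\partial_{zd}$. Summing over the edges $dz$ of $G'$ gives $-(\deg'd)\,S(a,b,c,d)\,\omega$.

The opposite kind is represented by the walk $(a,b,d,c,b,d)$, again for each of the four squares. (Traversing the repeated edge in two different directions would make some pair both an edge and a gap.) The summand is $S(a,b,c,d)\,\theta_{bd}\partial_{bd}$, and it contributes $\epsilon\,[bd]\,S(a,b,c,d)\,\omega$.

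The total is
\[
6\bigl(\deg'a+\deg'c-\deg'b-\deg'd+\epsilon[bd]-\epsilon[ac]\bigr)\,S(a,b,c,d)\,\omega ,
\]
and the expression in parentheses must vanish. For distinct vertices this gives the inequality in (S). If $d=a$, then $[bd]=[ac]=0$, and it gives $\deg b=\deg c$.
\end{proof}

From now on we discard the isolated vertices of $G_w$. The next lemma recognizes the elements $u$ of the introduction from their graphs.

\begin{lemma}\label{l.recognize}
{\rm(1)} Suppose $w$ has no bars. If $G_w$ is complete bipartite, then $w$ is a rectangle. If $G_w$ consists of two disjoint edges, then $w=s_is_j$ with $|i-j|\ge2$.

\noindent{\rm(2)} Suppose $w$ has $m\ge1$ positive points, that they are adjacent to no other points, and that there is exactly one edge among the other points. Then $w=\delta_ms_j$ with $j>m$.
\end{lemma}

\begin{proof}
(1) If $G_w$ is complete bipartite, the set of inversions of $w$ is a product $I\times J$. The only descent of $w$ is then at the largest element of $I$. In the same way $w^{-1}$ has one descent. The permutations with these two properties are the rectangles. Two disjoint edges mean that $w$ has length $2$ and is not a rectangle.

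(2) If $0<i<i'$ and $w(i')<0$, then $w(i)<w(i')$. For otherwise the positive point in column $i'$ would be adjacent to the point in column $-i$. So the barred entries of $w$ come first and increase. The same holds for $w^{-1}$, so $w$ begins with $\delta_m$. The rest of $w$ has one inversion.
\end{proof}

\section{Types C and B, Symplectic and Odd Orthogonal Bundles}

We first compute the polynomial of a rectangle. Given $\alpha$ and $\beta$, set
\[
c=Q\cdot\frac{\prod_{j\le\alpha}(1+x_j)}{\prod_{j\le\beta}(1-y_j)},\qquad \Delta_{m,t}=\det(c_{m+j-i})_{1\le i,j\le t}.
\]

\begin{lemma}\label{l.rect}
For $u=u(\alpha,\beta,\gamma)$, one has $\fC_u=\Delta_{\alpha-\gamma,\,\beta-\gamma}$.
\end{lemma}

This is the Giambelli--Thom--Porteous formula for the map $E_{\alpha+1}\to F_{\beta+1}^*$. We give an algebraic proof, which will be needed again in type D.

\begin{proof}
The permutation $u$ is Grassmannian. Its shape $\rho$ is a rectangle with $\alpha-\gamma$ rows and $\beta-\gamma$ columns. The factorizations in \eqref{e.factor} correspond to pairs of partitions $\nu\subset\mu\subset\rho$, and
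\[
\fS_{w_3}(x)=s_\nu(x_1,\dots,x_\alpha),\qquad \fS_{w_1^{-1}}(y)=s_{\rho'/\mu'}(y_1,\dots,y_\beta).
\]
The type A Stanley function of $w_2$ is the skew Schur function of $\mu/\nu$ \cite{BJS}. Its image under $e_k\mapsto Q_k$, which also sends $h_k$ to $Q_k$, is $\fC^\circ_{w_2}$ \cite{FK}. By the branching rule for Schur functions, $\fC_u$ is the image of $s_\rho$ under $e_k\mapsto c_k$. Now apply the dual Jacobi--Trudi formula.
\end{proof}

We write $v_1\wedge\dots\wedge v_r$ for the alternating product $\frac1{r!}\sum_\sigma\operatorname{sgn}(\sigma)\,v_{\sigma(1)}\cdots v_{\sigma(r)}$.

\begin{proof}[Proof of Theorem~\ref{t.formula}]
Replacing $w$ by $w^{-1}$ if necessary, we may assume $\alpha\ge\beta$ in proving the formula. For $l>k_s$, put $v_l=v(A(l),\lambda_l,0)$. By Corollary~\ref{c.rows} and Lemmas~\ref{l.rect} and~\ref{l.toeplitz},
\[
\fC_w=v_1\cdots v_{k_s}\,(v_{k_s+1}\wedge\dots\wedge v_r)\,1 .
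\]
For $k_{i-1}<k\le k_i$ and $l>k_s$, we have
\[
A(k)\,A(l)^*=\prod_{j<p_i}(1+x_j)\prod_{j\le\alpha}(1-x_j)\prod_{\beta<j<q_i}(1+y_j).
\]
This is a polynomial of degree $(p_i+q_i-2)+(\alpha-\beta)$. Since $\lambda_k\ge p_i+q_i-2$ and $\lambda_l>\alpha-\beta$, formula \eqref{e.anti} shows that $v_k$ and $v_l$ anticommute. Hence
\begin{equation}\label{e.wedge}
v_1\cdots v_{k_s}\,(v_{k_s+1}\wedge\dots\wedge v_r)=v_1\wedge\dots\wedge v_r ,
\end{equation}
and Lemma~\ref{l.wick} gives the Pfaffian.

It remains to describe the locus. As a permutation of $\pm1,\dots,\pm n$, the rectangle $u$ has two essential rank conditions in the sense of \cite{F}. They are
\[
\dim(E_{\alpha+1}\cap F_{\beta+1}^\perp)\ge\beta-\gamma,\qquad \dim(E_{\alpha+1}^\perp\cap F_{\beta+1})\ge\alpha-\gamma,
\]
and taking orthogonal complements shows that they are equivalent. So the first of them defines $\Omega_u$. By the proof of Proposition~\ref{p.row}, each insertion $I_{p,q}$ of a full triple imposes the condition $E_p\cap F_q\ne0$ and raises each earlier bound by one. The inequalities introduced by refining the triple follow from the others.
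\end{proof}

We turn to the converse.

\begin{lemma}\label{l.graphC}
In type C, suppose $G_w$ is balanced and nonempty, and has no dominating vertex. Then it is one of the following: a complete bipartite graph without loops; two disjoint edges; or the disjoint union of one edge and a complete graph with all its loops.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices with loops, and let $M$ be its complement. Recall that $U$ is a clique and that $M$ induces a bipartite graph. We begin with a claim.

\smallskip
$(*)$ \emph{No nonempty $U'\subset U$ has the following property: whenever $a\in U'$ and $d$ is not adjacent to $a$, all neighbors of $d$ are in $U'$.}
\smallskip

Suppose $U'$ has the property, and choose $a\in U'$ of largest degree. Since $a$ is not dominating, some $d$ is not adjacent to it. Let $c\in U'$ be a neighbor of $d$. Since $\deg c\le\deg a$, some neighbor $b$ of $a$ is not adjacent to $c$. Both $b$ and $d$ lie in $M$, and all their neighbors lie in $U$. Hence $\deg a,\deg c>|U|>\deg b,\deg d$. The square $(a,b,c,d)$ violates (S), and the claim is proved.

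Taking $U'=U$ shows that $M$ contains an edge. Let $K$ be a connected component of the graph induced on $M$, with at least one edge. Let $ef$ be any edge of $K$.

If $z\ne f$ is adjacent to $e$, and $z'\ne e$ is adjacent to $f$, then $z$ is adjacent to $z'$. For otherwise $(z,e,e,f,f,z')$ is a hexagon. Thus every neighbor of $e$ is adjacent to every neighbor of $f$. In particular, $K$ is complete bipartite.

Suppose $z\in U$ is adjacent to $e$ but not to $f$. Then $z$ has a loop and is adjacent to all neighbors of $f$, so $\deg z>\deg f$. The square $(e,z,f,e)$ violates (S). So each vertex of $U$ is adjacent to all of $K$ or to none of it.

Let $U'$ be the set of vertices of $U$ that are adjacent to $K$. Let $a\in U'$, let $d$ be not adjacent to $a$, and let $c$ be a neighbor of $d$. Then $d\in M\smallsetminus K$, so $c\notin K$. Since $(a,e,e,f,c,d)$ is not a hexagon, $c$ is adjacent to $f$, and so $c\in U'$. By $(*)$, the set $U'$ is empty. Therefore $K$ is a component of $G_w$.

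If $K=G_w$, we are done. Otherwise every vertex $z$ of $M$ has degree one. Indeed, two neighbors $z',z''$ of $z$, and an edge $cd$ in another component, would give the hexagon $(z',z,z,z'',c,d)$. In particular $K$ is the single edge $ef$. No edge $cd$ has $c\in U$ and $d\in M$, since then $\deg c\ge3$ and the square $(e,f,c,d)$ would violate (S). So each component is a single edge or the clique $U$. Finally, edges in three different components would form a hexagon.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
Each of (1) and (2) implies (3), by Lemma~\ref{l.plucker}.

Assume (3). By Proposition~\ref{p.balanced}, $G_w$ is balanced. A dominating vertex has a loop, so it is a positive point, and it is a cap by Lemma~\ref{l.cap}. Delete caps for as long as possible. We reach an element $u$ whose graph is balanced and has no dominating vertex. By Lemmas~\ref{l.graphC} and~\ref{l.recognize}, $u$ is the identity, a rectangle, or exceptional. Lemma~\ref{l.chain} now gives (4).

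Assume (4). If $u$ is the identity, Corollary~\ref{c.rows} and Lemma~\ref{l.wick} give the Pfaffian of \cite{AF1}. If $u$ is a rectangle, Theorem~\ref{t.formula} applies. In both cases $\kappa=1$.

For the exceptional elements, put $\xi_j=\sum_{k\le j}(x_k+y_k)$, so that $\fC_{s_j}=Q_1+\xi_j$. By the Chevalley formula, $\fC_u$ is the product of the polynomials of its two commuting factors. Also $\fC_{\delta_m}=Q_{(m,\dots,1)}$, and $Q_1Q_{(m,\dots,1)}=2Q_{(m+1,m-1,\dots,1)}$. Hence
\begin{align*}
\fC_{s_is_j}&=2\,\bigl(\phi_2+\tfrac12(\xi_i+\xi_j)\,\phi_1+\tfrac12\xi_i\xi_j\,\phi_0\bigr)\,1,\\
\fC_{\delta_ms_j}&=2\,\bigl(\phi_{m+1}+\tfrac12\xi_j\,\phi_m\bigr)\,\phi_{m-1}\cdots\phi_1\,1 .
\end{align*}
The factors displayed here anticommute with one another and with $v_1,\dots,v_{k_s}$. Their leading indices are less than $\lambda_{k_s}$, because $p_s,q_s>j$. By Corollary~\ref{c.rows} and Lemma~\ref{l.wick}, $\fC_w$ is Pfaffian with $\kappa=2$.

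This proves (1). All the series we have used have coefficients in $\Q[x,y]$, so setting $y=0$ proves (2).
\end{proof}

\begin{rmk*}
One might hope to cover every $w$ by a sum of Pfaffians of Chern classes, with one for each $Q_\lambda$ in $\fC_w^\circ$, counted with multiplicity. This already fails for $\fC_{\bar1\,3\,2}=2Q_2+\xi_2Q_1$. Suppose it equals $(QA)_2+(QB)_2$, where $A$ and $B$ are products of factors $(1\pm x_i)^{\pm1}$ and $(1\pm y_i)^{\pm1}$. The quadratic forms $A_1^2-2A_2$ and $B_1^2-2B_2$ are diagonal, and $A_2+B_2=0$. So $A_1^2+B_1^2$ is diagonal of rank at most two. Then $A_1$ and $B_1$ together involve at most two variables, whereas $A_1+B_1=\xi_2$ involves four.
\end{rmk*}

\section{Type D, Even Orthogonal Bundles}

Replacing $E_1$ by the other maximal isotropic subbundle containing $E_2$ exchanges $\Omega_w$ and $\Omega_{ws_0}$. So $\fD_{ws_0}$ is obtained from $\fD_w$ by the substitution
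\[
x_1\mapsto-x_1,\qquad Q\mapsto Q\cdot\frac{1+x_1}{1-x_1}.
\]
The same holds for $\fD_{s_0w}$, with $y_1$ in place of $x_1$. Thus twisting preserves the Stanley function. It also preserves the property of being Pfaffian, for both double and single polynomials.

Twisting does not change $G_w$, up to isomorphism. If $p,q\ge2$, it commutes with $I_{p,q}$ and preserves $(p,q)$-admissibility. We call a point $(p,q)$ with $p,q\ge2$ an \emph{inner} point.

The graphs in the next lemma are those of Murai's theorem \cite{M}.

\begin{lemma}\label{l.graphD}
In type D, suppose $G_w$ is balanced and nonempty, and has no dominating vertex. Then $G_w$ or its complement is the disjoint union of two complete graphs, each with at least two vertices.
\end{lemma}

\begin{proof}
Suppose $b,a,c,d$ are, in this order, the vertices of an induced path. Every neighbor $z$ of $b$ is adjacent to $c$, since otherwise $(c,a,d,c,b,z)$ is a hexagon. As $d$ is adjacent to $c$ and not to $b$, we get $\deg c>\deg b$. Symmetrically, $\deg a>\deg d$. The square $(a,b,c,d)$ then violates (S).

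So $G_w$ has no induced path on four vertices. By Seinsche's theorem \cite{Se}, such a graph is disconnected or has disconnected complement. Condition (H) passes to the complement, and neither graph has an isolated vertex. Consider the one that is disconnected. It has only two components, since edges in three components form a hexagon. If one component contains an induced path $b,a,c$, and $ef$ is an edge of the other, then $(a,b,c,a,e,f)$ is a hexagon. So both components are complete.
\end{proof}

\begin{proposition}\label{p.listD}
If $G_w$ is balanced in type D, then some twist of $w$ is $w(\triple,u)$, where $u$ is the identity, a rectangle, or exceptional.
\end{proposition}

\begin{proof}
If $w$ has an inner cap, delete it, and apply induction on the length together with Lemma~\ref{l.chain}. So we assume there is no inner cap.

Suppose there is no inner point at all. Then each barred entry is in position $1$ or equals $\bar1$, and after twisting we may assume $w$ has no bars. Its graph is bipartite. By Lemma~\ref{l.graphD}, the graph is empty, or complete bipartite (a star, if it has a dominating vertex), or two disjoint edges. Lemma~\ref{l.recognize}(1) finishes this case.

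Now suppose there is an inner point $P$. Twist so that the point $R$ in column $1$ and the point $S$ in row $1$ are positive. Both are adjacent to $P$. Any vertex that is equal or adjacent to each of $R$ and $S$ is positive.

A dominating vertex is therefore a cap, and it lies in column $1$ or row $1$. If there is one, Lemma~\ref{l.cap}(b) shows that $w$ or $w^{-1}$ is increasing. Then $w=w(\triple,\mathrm{id})$, with all $p_i$ or all $q_i$ equal to $1$.

If there is no dominating vertex, Lemma~\ref{l.graphD} applies. Suppose $R=S$, so that $R=(1,1)$. Then $R,P,-R$ is an induced path, so $G_w$ is complete bipartite with at least two vertices on each side. But the neighbors of $R$ are positive, hence mutually adjacent. This is a contradiction.

So $R\ne S$. The triangle $PRS$ shows that $G_w$ is a union of two cliques. The clique containing $R$ and $S$ consists of the positive points. The other clique is bipartite, so it is a single edge. Now apply Lemma~\ref{l.recognize}(2).
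\end{proof}

\begin{lemma}\label{l.rectD}
Let $u=u(\alpha,\beta,\gamma)$. If $\gamma\ge1$, then $\fD_u=\fC_u$. If $\gamma=0$, then
\[
2\,\fD_u=\fC_u+x_1\cdots x_\alpha\,\Delta_{\alpha,\beta-1}+y_1\cdots y_\beta\,\Delta_{\alpha-1,\beta}.
\]
\end{lemma}

\begin{proof}
We use the notation in the proof of Lemma~\ref{l.rect}. By the definitions in \cite{BH}, $\fD^\circ_{w_2}=\fC^\circ_{w_2}$ if $s_1$ does not occur in the reduced words of $w_2$. If it occurs once in each, then $\fD^\circ_{w_2}=\frac12\fC^\circ_{w_2}$. This settles the case $\gamma\ge1$.

If $\gamma=0$, then $s_1$ occurs once in each reduced word of $u$. It corresponds to the box in the last row and first column of $\rho$. Thus $2\fD_u-\fC_u$ is the sum of those terms of $\fC_u$ for which this box lies in $\nu$ or outside $\mu$.

In the first case $\nu$ has $\alpha$ rows. Removing its first column divides $s_\nu(x_1,\dots,x_\alpha)$ by $x_1\cdots x_\alpha$. Removing that column from $\mu$ and $\rho$ as well, we see that these terms add up to $x_1\cdots x_\alpha\Delta_{\alpha,\beta-1}$. In the second case the whole last row lies in $\rho/\mu$. Removing it gives $y_1\cdots y_\beta\Delta_{\alpha-1,\beta}$ in the same way.
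\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.D}]
The proof of \eqref{e.wedge} used only the bound $\lambda_k\ge p_i+q_i-2$ and the vanishing of $g_l$ for $l>k_s$. So it is valid in type D. For every rectangle $u$, including those with $\gamma=0$, the type D operators therefore satisfy
\begin{equation}\label{e.DC}
v_1\cdots v_{k_s}\,\fC_u=\Pf_\lambda(c\,|\,g).
\end{equation}
Together with Corollary~\ref{c.rows} and Lemma~\ref{l.rectD}, this proves (1).

Next we find the remaining Pfaffians of (3). If $u$ is not the identity, then $p_s,q_s\ge2$, so we may replace $u$ by a twist. The rectangle $u(1,\beta,0)$ has the twist $I_{1,\beta+1}(\mathrm{id})$, and $u(\alpha,1,0)$ has the twist $I_{\alpha+1,1}(\mathrm{id})$. By Lemma~\ref{l.chain}, these cases reduce to $u=\mathrm{id}$. The element $\delta_1s_j$ has the twist $s_j$, which is covered by (1). The element $s_1s_j$ has the twist $\delta_2s_j$.

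This leaves the identity, the elements $s_is_j$ with $i\ge2$, and the elements $\delta_ms_j$ with $m\ge2$. Put $\chi=\phi_0+\psi$. We have $\fD_{s_j}=Q_1+\xi_j$ for $j\ge2$, and $\fD_{\delta_m}=2^{1-m}Q_{(m-1,\dots,1)}$. Multiplying as in type C gives
\begin{align*}
\fD_{s_is_j}&=2\,\bigl(\phi_2+\tfrac12(\xi_i+\xi_j)\,\phi_1+\tfrac14\xi_i\xi_j\,\chi\bigr)\,1,\\
\fD_{\delta_ms_j}&=2^{1-m}\,\bigl(\phi_m+\tfrac12\xi_j\,\phi_{m-1}\bigr)\,\phi_{m-2}\cdots\phi_1\,\chi\,1 .
\end{align*}
In all three cases, Corollary~\ref{c.rows} writes $\fD_w$ as a multiple of a product of anticommuting operators, with strictly decreasing leading indices, applied to $1$. A final factor $\chi$ sends $1$ to $2$ in the odd copy. It can be dropped at the cost of a factor $2$ and a change of sign in every $g_k$. By Lemma~\ref{l.wick}, $\fD_w(x,y)$ and $\fD_w(x,0)$ are Pfaffian.

Now let $u=u(\alpha,\beta,0)$, with $t=\min(\alpha,\beta)\ge2$. Set $y=0$. Let $f=2^{k_s+1}\fD_w$, and let $f'$ be the Pfaffian \eqref{e.DC}. By Lemma~\ref{l.rectD},
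\[
f-f'=x_1\cdots x_\alpha\cdot v_1\cdots v_{k_s}\,\Delta_{\alpha,\beta-1}.
\]
The top term of $\Delta_{\alpha,\beta-1}$ is the Stanley function of $u(\alpha,\beta-1,0)$, which is given by Theorem~\ref{t.formula}. So the top term of $f-f'$ is $x_1\cdots x_\alpha\,Q_\nu$. Here $\nu$ is obtained from $\lambda$ by lowering each of its last $t$ parts by one, except that the last part becomes $0$ if $\alpha>\beta$. None of the last $t$ entries of $\nu$ is a part of $\lambda$.

In particular $f$ and $f'$ both have top term $Q_\lambda$. So every element on the list has a Stanley function with one term. The converse follows from Propositions~\ref{p.balanced} and~\ref{p.listD}, and this proves (2).

Suppose that $\fD_w(x,y)$ or $\fD_w(x,0)$ is Pfaffian, for this $u$. Then the coefficients of $f$ satisfy the relation \eqref{e.plucker}, and so do those of $f'$. Let $J$ be the set of the last $t$ indices. The relation reads
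\[
f_\nu=\sum_\sigma\operatorname{sgn}(\sigma)\prod_{i\in J}f_{\lambda[i\to\nu_{\sigma(i)}]},
\]
where $\sigma$ runs over the permutations of $J$.

Consider the $t$ nonzero integers $\lambda_i-\nu_{\sigma(i)}$, whose sum is $|\lambda|-|\nu|$. If one of them is negative, the term of $\sigma$ vanishes for both $f$ and $f'$. If all are positive, then each is less than $|\lambda|-|\nu|$, because $t\ge2$. Each factor is then a coefficient in degree greater than $|\nu|$, where $f$ and $f'$ agree. Hence $f_\nu=f'_\nu$. But $f_\nu-f'_\nu=x_1\cdots x_\alpha$, a contradiction.

Finally, if the condition in (2) fails, Lemma~\ref{l.plucker} shows that neither polynomial is Pfaffian. This completes the proof of (3).
\end{proof}

The smallest exception is $w=3\,4\,1\,2$. With $e_1=x_1+x_2$ and $e_2=x_1x_2$,
\[
\fC_w(x,0)=Q_{31}+e_1(Q_3+Q_{21})+e_1^2Q_2+e_1e_2Q_1+e_2^2 .
\]
This satisfies the relation $f_{31}f_{20}=f_{30}f_{21}$. In $2\fD_w(x,0)$ the coefficient of $Q_2$ becomes $e_1^2+e_2$, and the relation fails.

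\begin{proof}[Proof of the Corollary]
In type C this is the case $\kappa=1$ of Theorem~\ref{t.C}, and the class of type B is that of \cite{AF1}. In type D, recall that $P_\lambda=2^{-r}Q_\lambda$ when $\lambda$ has $r$ nonzero parts. The formulas above give the coefficient of $P_\lambda$ in $\fD_w^\circ$. It is $1$ when $u$ is the identity. For a rectangle it is $2^{\min(\alpha,\beta)-\gamma}$ if $\gamma\ge1$, and $2^{\min(\alpha,\beta)-1}$ if $\gamma=0$. For an exceptional $u$ it is $2$ or $4$. So it equals $1$ exactly in the cases that reduce to $u=\mathrm{id}$ by twisting.
\end{proof}

\section*{Appendix on Pfaffians and Alternating Products}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We work over any commutative $\Q$-algebra of scalars, with the operators of Section 1. The first lemma is a form of Wick's theorem; for ordered products, compare \cite{KL} and the appendix of \cite{AF1}.

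\begin{lemma}\label{l.wick}
If $v_k=v(A(k),\lambda_k,g_k)$ and $c(k)=Q\cdot A(k)$, then
\[
(v_1\wedge\dots\wedge v_r)\,1=\Pf_\lambda(c\,|\,g).
\]
\end{lemma}

\begin{proof}
We claim that $v_1\cdots v_r1$ is the Pfaffian with entries $v_kv_l1$ for $k<l$, bordered by the elements $v_k1$ when $r$ is odd. Both sides are multilinear. When every factor is some $\phi_j$, the claim follows from \eqref{e.gen} and Schur's identity
\[
\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}=\Pf\Bigl(\frac{z_i-z_j}{z_i+z_j}\Bigr),
\]
in which the border consists of $1$'s.

Add to either side of the claim the same expression with two neighboring factors exchanged. The result is their anticommutator, which is a scalar, times the expression with those factors omitted. By induction on $r$, the difference of the two sides is therefore alternating. So we may assume that $\psi$ occurs only once, as the last factor. There it can be replaced by $\phi_0$, since $\psi1=\phi_01$. This proves the claim.

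Averaging over all orders, with signs, replaces each entry by $\frac12(v_kv_l-v_lv_k)1$. This equals $m_{kl}$, because
\[
v_kv_l1=(c(k)_{\lambda_k}-g_k)(c(l)_{\lambda_l}+g_l)+2\sum_{j>0}(-1)^jc(k)_{\lambda_k+j}\,c(l)_{\lambda_l-j}.\qedhere
\]
\end{proof}

The next lemma turns a rectangular determinant into a Pfaffian. For $A=1$ it is a known identity among $Q$-functions (see \cite{Sa}, \cite{Sc}).

\begin{lemma}\label{l.toeplitz}
Let $c=Q\cdot A$, and let $v_j=v(A,\,m+t+1-2j,\,0)$ for $1\le j\le t$. Then
\[
(v_1\wedge\dots\wedge v_t)\,1=\det(c_{m+j-i})_{1\le i,j\le t}.
\]
\end{lemma}

\begin{proof}
By \eqref{e.gen}, the left side is $1/t!$ times the constant term of
\[
\det\bigl(z_i^{\,2j-m-t-1}\bigr)\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}\,\prod_ic(z_i).
\]
The determinant is $\prod_iz_i^{1-m-t}\prod_{i<j}(z_j^2-z_i^2)$. The denominators cancel, leaving
\[
\prod_{i\ne j}(1-z_j/z_i)\,\prod_iz_i^{-m}c(z_i)=\det(z_i^{j-1})\det(z_i^{1-j})\,\prod_iz_i^{-m}c(z_i).
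\]
Expanding the two determinants, as in Heine's formula for a Toeplitz determinant, shows that the constant term is $t!\det(c_{m+j-i})$.
\end{proof}

For $\nu_1>\dots>\nu_r\ge0$, let $f_\nu$ be the coefficient of $Q_\nu$ in $f$, a final zero being ignored. Extend this to an alternating function of $\nu_1,\dots,\nu_r$. Let $\lambda[i\to m]$ be $\lambda$ with its $i$th entry replaced by $m$.

\begin{lemma}\label{l.plucker}
Let $f=\kappa\Pf_\lambda(c\,|\,g)$ be Pfaffian, with $\kappa\ne0$ and $\lambda$ of length $r$. Then the top term of $f$ is $\kappa\,Q_\lambda$. If $\nu$ agrees with $\lambda$ outside a set $J$ of $t\ge1$ indices, then
\begin{equation}\label{e.plucker}
f_\lambda^{\,t-1}f_\nu=\det\bigl(f_{\lambda[i\to\nu_j]}\bigr)_{i,j\in J}.
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma~\ref{l.wick}. The operator $\phi_j$ raises the degree in the $Q$'s by $j$, and $\psi$ preserves it. This gives the top term.

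Write $v_k=\sum_{m\ge0}M_{km}\phi_m+n_k$, where $n_k$ is a combination of $\psi-\phi_0$ and the $\phi_m$ with $m<0$. Then $n_k1=0$. Consider a product of $r$ factors, applied to $1$, that contains some $n_k$ or a repeated $\phi_m$. By the anticommutation relations, it is a combination of products of $r-2$ factors applied to $1$. So it involves only those $Q_\mu$ with at most $r-2$ parts.

The $\phi_m$ with distinct $m\ge0$ anticommute. Hence $f_\nu$ is $\kappa$ times the minor of $(M_{km})$ in the columns $\nu_1,\dots,\nu_r$. Formula \eqref{e.plucker} is a standard relation among maximal minors. It is seen by reducing the columns indexed by $\lambda$ to the identity matrix.
\end{proof}

\begin{rmk*}
This proof applies equally to the ordered product $v_1\cdots v_r1$, which is the Pfaffian formed from the entries of \cite{AF1} above the diagonal. Kac and van de Leur \cite{KL} show that every polynomial tau-function of the BKP hierarchy is a multiple of such a product. So the Schubert polynomials excluded by Theorems~\ref{t.C} and~\ref{t.D} are not Pfaffians under that convention either, and for general $x$ and $y$ they are not tau-functions.
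\end{rmk*}

\end{document}
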